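\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathcal L_2}
\newcommand{\U}{\mathcal U}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Test}{\mathcal T}
\newcommand{\bA}{\mathbf A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

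\begin{document}
\title[SKT fluctuations by one energy estimate]
{Gaussian fluctuations of the moderately interacting\\
Shigesada--Kawasaki--Teramoto particle system\\ by one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huber's functional central limit theorem for the particle system
behind the Shigesada--Kawasaki--Teramoto (SKT) cross-diffusion equations. The fluctuation
field $V^N=\sqrt N(\mu^N-u_\eta)$ is coupled with a copy of its Ornstein--Uhlenbeck limit, and
their difference is bounded by one energy estimate in $H^{-m}$, $m=\lfloor d/2\rfloor+2$, up to an
exit time. No tightness criterion, identification of limit points or propagation-of-chaos
estimate is needed. The argument gives convergence in the finer space $C([0,T];H^{-m})$, and it
replaces the logarithmic condition on the mollification scale $\eta$ by $N\eta^{8m}\to\infty$.
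\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection*{The particles and the field}

Chen, Daus, Holzinger and J\"ungel \cite{CDHJ21} derived the SKT system from $n$ species of $N$
diffusing particles in $\R^d$. Each particle feels the drift $x=-\na U_i(x)$ of the potential
$U_i(x)=-\frac12|x|^2$. Its diffusivity is a nonlinear function of the empirical measures $\mu^N_j$,
mollified at a scale $\eta=\eta(N)\to0$. Let $u$ solve the SKT system and let $u_\eta$ solve its
mollified version \eqref{eq:pde}. Huber \cite[Thm.~1.1]{Hub26} proved that, when $\eta^{-1}$ is at most
a certain power of $\log N$, the field
\[
 V^N:=\sqrt N\,(\mu^N-u_\eta)
\]
converges in law to an Ornstein--Uhlenbeck process. We prove that theorem again by a shorter route.

\subsection*{Results}

Let $H^\gamma_a$ be the space with norm $\|(1+|x|^2)^{a/2}v\|_{H^\gamma}$. Fields and test functions have
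$n$ components, which we leave out of the names of the spaces. Put
\[
 m:=\lfloor\tfrac d2\rfloor+2,\qquad \U:=H^{-m},\qquad \Hm:=H^{-m-3}_{-1},\qquad\Test:=H^{m+3}_1,
\]
and, with the data of Section~\ref{sec:setting},
\[
 \Theta_i:=\sigma_i+\sum_jf(a_{ij}u_j),\qquad \bA_{ij}(u):=\delta_{ij}\Theta_i+a_{ij}u_if'(a_{ij}u_j).
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let Assumption~\ref{ass:main} hold, and let $M^N$ be the martingale part \eqref{eq:MN} of $V^N$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The laws of $(V^N,M^N)$ are tight on $C([0,T];\U)^2$, and hence on
\[
 \mathcal Z_T:=\big(C([0,T];\Hm)\cap L^2_w(0,T;\U)\big)\times C([0,T];\Hm),
\]
where $L^2_w$ carries the weak topology.
\item $(V^N,M^N)\Rightarrow(V,M)$ in $C([0,T];\U)^2$, and hence in $C([0,T];\Hm)^2$. Here $M$ is a
continuous centred Gaussian $\U$-valued martingale with independent increments and brackets
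\begin{equation}\label{eq:bracket}
 \big[M(\cdot,\varphi),M(\cdot,\psi)\big]_t
 =\sum_{i=1}^n\int_0^t\br{u_i,2\Theta_i\,\na\varphi_i\cdot\na\psi_i}\dd r,\qquad\varphi,\psi\in H^m.
\end{equation}
The datum $V(0)=V^0$ is independent of $M$. It is centred Gaussian with independent components, and
$\br{V^0_i,\chi}$ has variance $\br{u_{0,i},\chi^2}-\br{u_{0,i},\chi}^2$. Given $(V^0,M)$, the process $V$ is
the unique weak solution and the unique mild solution of
\begin{equation}\label{eq:OU}
 \mathrm dV=\big(-\diver(xV)+\Delta(\bA(u)V)\big)\dd t+\mathrm dM,\qquad V(0)=V^0 .
\end{equation}
\item $V$ solves the martingale problem for \eqref{eq:OU} with initial law $\mathrm{Law}(V^0)$, and
every solution of that problem has the law of $V$.
\item Possibly after extending the probability space,
$M_i(t)=\int_0^t\diver\big(\sqrt{2u_i\Theta_i}\dd W_i\big)$ for a cylindrical Wiener process $W$ on
$L^2(\R^d;\R^{nd})$.
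\end{enumerate}
\end{theorem}

The notions of solution are those of \cite{Hub26}, recalled in Definition~\ref{def:sol}. The
hypotheses of \cite{Hub26} imply ours (Remark~\ref{rem:hyp}), so Theorem~\ref{thm:main} contains
\cite[Thm.~1.1]{Hub26}. It also covers $\eta=N^{-\varpi}$ for $0<\varpi<1/(8m)$. We have not tried to
optimise this exponent.

\subsection*{Related work, and what is new}

The closest work is \cite{Hub26}. Its proof couples the particles with independent ones at fourth
order, builds a backward evolution family on weighted spaces, proves tightness by an
Aldous--Jakubowski criterion, and then identifies the limit points. We use none of its lemmas, but we
take three ideas from it. These are the Taylor expansion of the mobility around $u_\eta$, the dilation
that removes the drift $x$, and diagonal dominance as the source of coercivity. What is new here is the
direct comparison of $V^N$ with its limit, which replaces the steps just listed. The logarithmic scale in
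\cite{Hub26} comes from the coupling with independent particles, and it disappears with that step.

Fluctuations under moderate interaction were studied earlier in \cite{Oel87,JoMe98,CHJ24}, and exit-time
arguments are customary in that setting \cite{Oel87,CHJ24}. The Hilbert-space approach to fluctuations is
that of \cite{FeMe97}. Energy inequalities in negative Sobolev norms give uniqueness for the limit
equation in \cite{KuXi04,ShYe26}. In \cite{BMM21} an $H^{-1}$ stability estimate compares random walks
with an SKT system at the level of the law of large numbers. Driving two martingales by one Wiener
process, through the square roots of their covariances, is a known device; see \cite{EMZ20} for its use
in finite-dimensional central limit theorems. Lemma~\ref{lem:Q} is an elementary substitute for the
Powers--St\o rmer inequality \cite{PoSt70}.

\subsection*{Method, in one paragraph}

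Since $m-1>\frac d2$, the distributions $\delta_x$, $\na\delta_x$ and $\Delta\delta_x$ lie in the three spaces
of the Gelfand triple
\[
 H^{1-m}\subset H^{-m}\subset H^{-1-m},
\]
in this order. So $V^N$ is itself a variational solution of a linear parabolic equation on this triple,
with a quadratic remainder as forcing. The remainder is small until $\|V^N\|_{H^{-m}}$ reaches a level
$K_N\to\infty$. We write $M^N=\int(Q^N)^{1/2}\dd W$, where $Q^N$ is the covariance operator, and solve the
limit equation with the noise $\int Q^{1/2}\dd W$ built from the same $W$. The energy estimate shows that
the two solutions are close up to the exit time. The limit rarely comes near the level $K_N$, so with high
probability there is no exit before $T$.

\subsection*{Structure}

Section~\ref{sec:setting} states the hypotheses and the cited results. Section~\ref{sec:linear} proves the
energy estimate, and Section~\ref{sec:limit} solves the limit equation. Section~\ref{sec:field} studies the
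particles up to the exit time. Section~\ref{sec:proof} constructs the coupling and proves
Theorem~\ref{thm:main}.

\section{The setting and the particle system}\label{sec:setting}

We introduce the systems first, then the hypotheses and the notions of solution, and finally four
classical results. Put $\br\na:=(1-\Delta)^{1/2}$. The norm and the inner product of $H^\gamma$ are
$\|v\|_\gamma:=\|\br\na^\gamma v\|_{L^2}$ and $(\cdot,\cdot)_\gamma$; the latter extends to
$H^{\gamma-1}\times H^{\gamma+1}$. The $L^2$ pairing is $\br{\cdot,\cdot}$, and
$M(t,\varphi):=\br{M(t),\varphi}$. The space of Hilbert--Schmidt operators is $\HS$. Evolution equations
are understood in integrated form against Schwartz functions, and filtrations satisfy the usual
conditions. Constants $C$ do not depend on $N$, $\eta$ or $t$. We use repeatedly that $H^{m-1}$ is an
algebra embedded in $C_b$, so that
\begin{equation}\label{eq:basic}
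 \|\nu\|_{1-m}\le C\|\nu\|_{\rm TV},\qquad \|hv\|_{1-m}\le C\|h\|_{m-1}\|v\|_{1-m}.
\end{equation}

\medskip
\noindent\emph{The systems.} Let $B^\eta_{ij}:=\eta^{-d}B_{ij}(\cdot/\eta)$ and $a_{ij}:=\int B_{ij}$. The
mollified system, with initial datum $u_0$, is
\begin{equation}\label{eq:pde}
 \pa_tu_{\eta,i}=-\diver(xu_{\eta,i})+\Delta(\Theta^\eta_iu_{\eta,i}),\qquad
 \Theta^\eta_i:=\sigma_i+\sum_jf_\eta(w^\eta_{ij}),\qquad w^\eta_{ij}:=B^\eta_{ij}*u_{\eta,j}.
\end{equation}
We allow $\eta=0$, with $B^0_{ij}:=a_{ij}\delta_0$ and $f_0:=f$. This is the SKT system, and $u_\eta$,
$\Theta^\eta$ then mean $u$, $\Theta$. The particles start from $\xi^k_i$, $k\le N$, $i\le n$, and solve
\begin{equation}\label{eq:sde}
\begin{gathered}
 \mathrm dX_{k,i}=X_{k,i}\dd t+\sqrt{2\theta_{k,i}}\dd W^k_i,\qquad
 \mu^N_i:=\frac1N\sum_k\delta_{X_{k,i}},\\
 \theta_{k,i}:=\sigma_i+\sum_jf_\eta\Big((B^\eta_{ij}*\mu^N_j)(X_{k,i})-\frac{\delta_{ij}}NB^\eta_{ii}(0)\Big).
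\end{gathered}
\end{equation}
The subtracted term removes the interaction of a particle with itself.

Let $C_s$ be the norm of $H^s\hookrightarrow L^\infty$, and put $\sigma_{\min}:=\min_i\sigma_i$,
\[
 A_0:=\max_{i,j}\|B_{ij}\|_{L^1},\qquad \mathsf b_0:=A_0C_s\|u_0\|_{s},\qquad I:=[-2\mathsf b_0,2\mathsf b_0].
\]

\begin{assumption}[Standing assumptions]\label{ass:main}\leavevmode
\begin{enumerate}[label=\normalfont(H\arabic*)]
\item \emph{Data.} The index $s\ge m+4$ is an integer, $\sigma_i>0$, and $u_{0,i}\in H^s$ is a probability
density with finite second moment. The $B_{ij}\in C^\infty_0$ are radial and supported in the unit ball.
The $\xi^k_i$ are $\mathcal F_0$-measurable with density $u_{0,i}$, the $W^k_i$ form an
$(\mathcal F_t)$-Brownian motion in $\R^{nNd}$, and all these variables are independent.
\item \emph{Nonlinearity.} $f\in W^{s+1,\infty}_{\rm loc}(\R)$ and $f_\eta\in W^{s+1,\infty}(\R)$ are
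nonnegative and agree on $[-a_\eta,a_\eta]$, where $a_\eta\to\infty$ as $\eta\to0$. Moreover
$\mathrm{Lip}(f_\eta)\le\eta^{-\alpha}$ for some $\alpha\in[0,1)$.
\item\label{H:small} \emph{Smallness.} With the constant $\eps=\eps(u_0)$ of \cite[Thms.~2--3]{CDHJ21},
$\|f\|_{C^{s+1}(I)}\le\eps$ and $n\,\mathsf b_0\,\eps\le\frac12\sigma_{\min}$.
\item\label{H:scale} \emph{Scale.} $\eta=\eta(N)\to0$ and $N\eta^{8m}\to\infty$.
\end{enumerate}
\end{assumption}

Fix $\eta_0\in(0,1]$ such that $f_\eta=f$ on $I$ for $\eta\le\eta_0$. We consider only those $N$ for which
$\eta(N)\le\eta_0$.

\begin{remark}[Comparison of the hypotheses]\label{rem:hyp}
The first two items are assumed in \cite{Hub26}, where $m$ is called $s_1$. The smallness condition there
implies $n\,\mathsf b_0\,\eps\le\frac14\sigma_{\min}$. The scale there is
$\eta^{-2(d+1+\alpha)}\le\delta\log N$, which implies \ref{H:scale}.
\end{remark}

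By \cite[Thms.~2--3 and Prop.~4(i)]{CDHJ21}, \eqref{eq:sde} has a unique strong solution, and
\eqref{eq:pde} has a unique solution for each $\eta\in[0,\eta_0]$, with
\begin{equation}\label{eq:CDHJ}
 \|u_\eta\|_{L^\infty(0,T;H^s)}\le\|u_0\|_s,\qquad \|u_\eta-u\|_{L^\infty(0,T;L^2)}\le C\eta .
\end{equation}
In particular $|w^\eta_{ij}|\le\mathsf b_0$, so $f_\eta$ may be replaced by $f$ in \eqref{eq:pde}.

\begin{definition}[Solutions of the limit equation]\label{def:sol}
Put $\mathcal G\varphi:=x\cdot\na\varphi+\bA(u)^\top\Delta\varphi$. In (a) and (b), $V^0$ is an
$\mathcal F_0$-measurable element of $\U$, and $M$ is a continuous $\U$-valued martingale with $M(0)=0$
and brackets \eqref{eq:bracket}.
\begin{enumerate}[label=\normalfont(\alph*)]
\item A \emph{weak solution} is an adapted $\U$-valued process whose paths are bounded and weakly
continuous in $H^{-m-1}$, such that for each $\varphi\in\Test$ and each $t$, almost surely,
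\begin{equation}\label{eq:weak}
 \br{V(t),\varphi}=\br{V^0,\varphi}+\int_0^t\br{V(r),\mathcal G(r)\varphi}\dd r+M(t,\varphi).
\end{equation}
\item For $\varphi\in H^m$ let $\Phi\in C([0,t];H^m)\cap L^2(0,t;H^{m+1})$ solve
\begin{equation}\label{eq:back}
 \pa_r\Phi+\mathcal G(r)\Phi=0,\qquad\Phi(t)=\varphi,
\end{equation}
and let $S(t,r)$ be the operator on $\U$ dual to $\varphi\mapsto\Phi(r)$. Proposition~\ref{prop:limit}
shows that it is well defined. A \emph{mild solution} is an adapted $\U$-valued process, continuous in
$H^{-m-4}_{-2}$, such that $V-S(\cdot,0)V^0$ is a continuous version of $t\mapsto\int_0^tS(t,r)\dd M(r)$.
\item A solution of the \emph{martingale problem} is an adapted process $V$ on some filtered probability
space, with paths continuous in $\Hm$ and bounded in $H^{-m-1}$, and with the following properties. The
value $V(0)\in\U$ has the prescribed law, and the processes $M(\cdot,\varphi)$, $\varphi\in\Test$, defined by
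\eqref{eq:weak} with $V^0=V(0)$ are continuous martingales with brackets \eqref{eq:bracket}.
\end{enumerate}
\end{definition}

\noindent\emph{Classical inputs.} All Hilbert spaces below are separable.
\begin{enumerate}[label=\normalfont(C\arabic*)]
\item\label{C:sob} \emph{Products and compositions.} If $a,b\ge0$ and $a+b>\frac d2$, then
$\|gh\|_0\le C\|g\|_a\|h\|_b$, by the H\"older and Sobolev inequalities. If $l\ge1$ is an integer,
$F\in C^l(I)$, and $w\in H^l$ takes values in $I$, then $\|F(w)-F(0)\|_l\le C_F\|w\|_l$
\cite[Prop.~2.1]{Maj84}.

\item\label{C:var} \emph{Variational solutions} \cite[Thms.~4.2.4--4.2.5]{LiRo15}. Let
$\mathsf V\subset\mathsf H\subset\mathsf V'$ be a Gelfand triple of Hilbert spaces and $W$ a cylindrical Wiener
process on a Hilbert space $\mathsf E$. Let $v^0\in L^2(\Omega,\mathcal F_0;\mathsf H)$. Let $G$ and $\Psi$ be
progressive and square integrable on $\Omega\times(0,T)$, with values in $\mathsf V'$ and
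$\HS(\mathsf E;\mathsf H)$. If a progressive $v\in L^2(\Omega\times(0,T);\mathsf V)$ satisfies
$\mathrm dv=G\dd t+\Psi\dd W$ with datum $v^0$, then it has a version in $L^2(\Omega;C([0,T];\mathsf H))$, and
\[
 \mathrm d\|v\|^2_{\mathsf H}=\big(2(G,v)+\|\Psi\|^2_{\HS}\big)\dd t+2(v,\Psi\dd W).
\]
If $L(t):\mathsf V\to\mathsf V'$ is linear, strongly measurable and uniformly bounded, and
$(L(t)v,v)\le-c\|v\|^2_{\mathsf V}+C\|v\|^2_{\mathsf H}$ with $c>0$, then
$\mathrm dv=(Lv+G)\dd t+\Psi\dd W$, $v(0)=v^0$, has exactly one solution in this class.

\item\label{C:rep} \emph{Martingale representation} \cite[Thm.~8.2]{DPZ14}. Let $M$ be a continuous
square-integrable $\mathsf H$-valued martingale with $M(0)=0$ and quadratic variation
$\int_0^t\Psi\Psi^*\dd r$, where $\Psi$ is predictable with values in $\HS(\mathsf E;\mathsf H)$. Then
$M=\int_0^\cdot\Psi\dd W$ for a cylindrical Wiener process $W$ on $\mathsf E$, defined on a product
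extension of the filtered probability space.

\item\label{C:clt} \emph{Central limit theorem} \cite[Thm.~10.5]{LeTa91}. Normalised sums of i.i.d.\
centred square-integrable vectors in a Hilbert space converge in law to the centred Gaussian vector
with the same covariance. All these vectors have the same second moment, so the convergence also holds in
the quadratic Wasserstein distance \cite[Thm.~6.9]{Vil09}.
\end{enumerate}

\section{The linear equation and its energy estimate}\label{sec:linear}

This section treats the equation
\begin{equation}\label{eq:lin}
 \mathrm dv=\big(-\diver(xv)+\Delta(\bA(t)v+F)\big)\dd t+\Psi\dd W
\end{equation}
for a class of operators $\bA$ that is stable under dilations. Lemma~\ref{lem:garding} gives coercivity,
Lemma~\ref{lem:dil} removes the drift, and Proposition~\ref{prop:energy} is the resulting estimate.
Lemma~\ref{lem:coeff} checks that the linearised SKT operators belong to the class.

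\begin{definition}[Admissible operators]
An operator
\[
 (\bA v)_i=p_iv_i+\sum_jg_{ij}\,(b_{ij}*v_j),
\]
with finite signed measures $b_{ij}$, is \emph{admissible with constant $C_0$} if, for some numbers $\kappa_i$,
\[
 p_i\ge\sigma_{\min},\qquad n\|g_{ij}\|_{L^\infty}\|b_{ij}\|_{\rm TV}\le\tfrac12\sigma_{\min},\qquad
 |\kappa_i|+\|p_i-\kappa_i\|_{m+1}+\|g_{ij}\|_{m+1}+\|b_{ij}\|_{\rm TV}\le C_0 .
\]
A family $\bA(t)$, $t\le T$, is admissible if this holds with one $C_0$, the $\kappa_i$ and $b_{ij}$ do not
depend on $t$, and $p_i-\kappa_i$ and $g_{ij}$ are continuous in $t$ with values in $H^{m+1}$.
\end{definition}

\begin{lemma}[Coercivity]\label{lem:garding}
Let $\bA$ be admissible with constant $C_0$, and let $q\in\{m,m+2\}$. Then, with $C=C(C_0)$,
\[
 \|\bA v\|_{1-q}\le C\|v\|_{1-q},\qquad
 (\Delta\bA v,v)_{-q}\le-\tfrac14\sigma_{\min}\|v\|^2_{1-q}+C\|v\|^2_{-q}.
\]
\end{lemma}

\begin{proof}
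We pass by duality to a positive integer order, where the Leibniz rule applies. Put $l:=q-1\le m+1$, and
let $h$ be one of the functions $p_i$, $g_{ij}$. For $|\beta|\le l$, the difference
$\pa^\beta(h\varphi)-h\,\pa^\beta\varphi$ is a combination of products
$\pa^{\beta'}h\,\pa^{\beta-\beta'}\varphi$ with $0\ne\beta'\le\beta$. The first factor is bounded in
$H^{m+1-|\beta'|}$, and the second has $H^{|\beta'|-1}$ norm at most $\|\varphi\|_{l-1}$. These exponents add
up to $m>\frac d2$, so \ref{C:sob} gives
\begin{equation}\label{eq:comm}
 \|\pa^\beta(h\varphi)-h\,\pa^\beta\varphi\|_0\le C\|\varphi\|_{l-1}.
\end{equation}
Hence multiplication by $h$ is bounded on $H^l$ and, by duality, on $H^{-l}$. Convolution with $b_{ij}$ has
norm at most $\|b_{ij}\|_{\rm TV}$ on every $H^\gamma$. This proves the first bound.

Expanding $(1+|\xi|^2)^l$ gives
$(\psi,\varphi)_l=\sum_{|\beta|\le l}c_\beta\br{\pa^\beta\psi,\pa^\beta\varphi}$ with $c_\beta>0$. Write two scalar
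elements of $H^{-l}$ as $y=\br\na^{2l}\psi$ and $z=\br\na^{2l}\varphi$. By \eqref{eq:comm},
\[
 (hy,z)_{-l}=\br{y,h\varphi}=(\psi,h\varphi)_l
 =\sum_{|\beta|\le l}c_\beta\int h\,\pa^\beta\psi\,\pa^\beta\varphi\dd x+O\big(\|y\|_{-l}\|z\|_{-q}\big).
\]
For $h=p_i$ and $y=z=v_i$, the sum is at least $\sigma_{\min}\|v_i\|^2_{-l}$. For $h=g_{ij}$, $y=b_{ij}*v_j$
and $z=v_i$, its modulus is at most $\frac{\sigma_{\min}}{2n}\|v_j\|_{-l}\|v_i\|_{-l}$. Summing over $i$ and $j$,
\[
 (\bA v,v)_{-l}\ge\tfrac12\sigma_{\min}\|v\|^2_{-l}-C\|v\|_{-l}\|v\|_{-q}.
\]
Since $\Delta=1-\br\na^2$, we have $(\Delta\bA v,v)_{-q}=(\bA v,v)_{-q}-(\bA v,v)_{-l}$. The first term is at
most $C\|v\|_{-l}\|v\|_{-q}$, and Young's inequality finishes the proof.
\end{proof}

Let $D_t$ be the push-forward under $x\mapsto e^{-t}x$, that is,
$\br{D_tv,\varphi}=\br{v,\varphi(e^{-t}\cdot)}$. Since $\widehat{D_tv}(\xi)=\hat v(e^{-t}\xi)$, this is a strongly
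continuous group on every $H^\gamma$.

\begin{lemma}[Removing the drift]\label{lem:dil}
Let $\gamma\in\R$, let $v$ and $G$ be progressive with paths in $L^2(0,T;H^{-\gamma})$, and let $M$ be a
continuous square-integrable $H^{-\gamma}$-valued martingale. Then
\[
 \mathrm dv=\big(-\diver(xv)+G\big)\dd t+\mathrm dM
 \quad\Longleftrightarrow\quad \mathrm d(D_tv)=D_tG\dd t+D_t\dd M .
\]
If $\bA(t)$ is an admissible family, then $L(t):=D_t\Delta\bA(t)D_{-t}$ satisfies the conditions of
\ref{C:var} on $H^{1-q}\subset H^{-q}\subset H^{-1-q}$ for $q\in\{m,m+2\}$. The constants depend on the
family only through $C_0$.
\end{lemma}

\begin{proof}
Both equations are identities in the Hilbert space $H^{-\gamma-1}_{-1}$. By the product rule they may
therefore be tested against $C^1$ paths of Schwartz functions. Test the first against
$\varphi(e^{-t}\cdot)$, and the second against $\varphi(e^t\cdot)$. Since
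$\pa_t[\varphi(e^{\pm t}\cdot)]=\pm x\cdot\na[\varphi(e^{\pm t}\cdot)]$, each equation turns into the other.

Next, $L(t)=e^{-2t}\Delta\widetilde\bA(t)$, where $\widetilde\bA(t)$ has the coefficients $p_i(t,e^t\cdot)$,
$g_{ij}(t,e^t\cdot)$ and $D_tb_{ij}$. The dilation preserves infima, suprema and total variation, and it
changes $H^{m+1}$ norms by a bounded factor. So Lemma~\ref{lem:garding} applies to $\widetilde\bA(t)$,
uniformly in $t\le T$. Finally, $L$ is a composition of strongly continuous families, hence strongly
measurable.
\end{proof}

\begin{proposition}[Uniqueness, existence and the energy estimate]\label{prop:energy}
Let $\bA(t)$ be an admissible family with constant $C_0$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $z:[0,T]\to H^{-m-1}$ is bounded and weakly continuous, $z(0)=0$, and
$\pa_tz=-\diver(xz)+\Delta(\bA z)$, then $z=0$.
\item Let $v^0\in L^2(\Omega,\mathcal F_0;\U)$. Let $F$ and $\Psi$ be progressive and square integrable on
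$\Omega\times(0,T)$, with values in $H^{1-m}$ and $\HS(\mathsf E;\U)$. Then \eqref{eq:lin} has a unique
adapted solution with continuous $\U$-valued paths and $v(0)=v^0$. For every stopping time $\tau\le T$,
\begin{equation}\label{eq:energy}
 \E\Big[\sup_{t\le\tau}\|v\|^2_{-m}+\int_0^\tau\|v\|^2_{1-m}\dd t\Big]
 \le C\,\E\Big[\|v^0\|^2_{-m}+\int_0^\tau\big(\|F\|^2_{1-m}+\|\Psi\|^2_{\HS}\big)\dd t\Big],
\end{equation}
where $C$ depends on the family only through $C_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts are \ref{C:var} in the dilated variable.

\emph{(i).} The function $\tilde z:=D_tz$ lies in $L^2(0,T;H^{-m-1})$ and solves $\pa_t\tilde z=L\tilde z$ with
zero datum. Apply the uniqueness statement of \ref{C:var} with $q=m+2$.

\emph{(ii).} With $q=m$, \ref{C:var} gives a solution of
$\mathrm d\tilde v=(L\tilde v+D_t\Delta F)\dd t+D_t\Psi\dd W$ with datum $v^0$. Then $v:=D_{-t}\tilde v$ solves
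\eqref{eq:lin}, and it is unique by (i). It\^o's formula, coercivity and Young's inequality give, for some $c>0$,
\[
 \mathrm d\|\tilde v\|^2_{-m}+c\|\tilde v\|^2_{1-m}\dd t
 \le C\big(\|\tilde v\|^2_{-m}+\|F\|^2_{1-m}+\|\Psi\|^2_{\HS}\big)\dd t+2(\tilde v,D_t\Psi\dd W)_{-m}.
\]
By the Burkholder--Davis--Gundy inequality, the expected supremum of the stochastic integral over
$[0,t\wedge\tau]$ is at most
$\frac12\E\sup_{r\le t\wedge\tau}\|\tilde v\|^2_{-m}+C\,\E\int_0^\tau\|\Psi\|^2_{\HS}\dd r$. Gr\"onwall's lemma gives
\eqref{eq:energy} for $\tilde v$, and hence for $v$.
\end{proof}

For $\eta\in[0,\eta_0]$, the linearisation of the map $u_\eta\mapsto(\Theta^\eta_iu_{\eta,i})_i$ is
\[
 (\bA^\eta v)_i:=\Theta^\eta_iv_i+\sum_jg^\eta_{ij}\,(B^\eta_{ij}*v_j),\qquad
 g^\eta_{ij}:=u_{\eta,i}f'(w^\eta_{ij}).
\]
In particular $\bA^0=\bA(u)$.

\begin{lemma}[The coefficients]\label{lem:coeff}\leavevmode
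\begin{enumerate}[label=\normalfont(\roman*)]
\item $u_\eta\in C([0,T];L^2)$, and the bounds \eqref{eq:CDHJ} hold at every $t$. Uniformly in $\eta$, the
family $\bA^\eta(t)$ is admissible and $\|f'(w^\eta_{ij})-f'(0)\|_{m+1}\le C$.
\item Fix $t$ and let $\eta\to0$. Then $\Theta^\eta(t)\to\Theta(t)$ uniformly, and
$\bA^\eta(t)v\to\bA^0(t)v$ in $H^{1-m}$ for every $v\in H^{1-m}$.
\item Each $u_i(t)$ is a probability density.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i) and (ii).} The product $\Theta^\eta_iu_{\eta,i}$ is bounded in $L^2$. By Lemma~\ref{lem:dil},
$D_tu_\eta$ is therefore Lipschitz in $H^{-2}$, after a change on a null set of times. It is also bounded in
$H^s$, so it is continuous in $L^2$. Thus $u_\eta$ is continuous in $L^2$, and \eqref{eq:CDHJ} extends to all $t$.

The operators $B^\eta_{ij}*$ have norm at most $A_0$ on every $H^\gamma$. They converge strongly to
multiplication by $a_{ij}$, because $\widehat B_{ij}(\eta\xi)\to\widehat B_{ij}(0)$. By \ref{C:sob}, the functions
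\[
 f(w^\eta_{ij})-f(0),\qquad f'(w^\eta_{ij})-f'(0),\qquad g^\eta_{ij}
\]
are bounded in $H^{m+2}$, uniformly in $t$ and $\eta$. Since $f$ and $f'$ are Lipschitz on $I$, they are
continuous in $t$ in $L^2$. By \eqref{eq:CDHJ}, they converge in $L^2$ as $\eta\to0$ to their values at
$\eta=0$. Interpolation gives the continuity and the convergence in $H^{m+1}$. Finally,
$\Theta^\eta_i\ge\sigma_{\min}$ and, by \ref{H:small},
$n\|g^\eta_{ij}\|_{L^\infty}A_0\le n\,\mathsf b_0\,\eps\le\frac12\sigma_{\min}$. This proves (i), with
$\kappa_i=\sigma_i+nf(0)$. Part (ii) follows with \eqref{eq:basic}.

\emph{(iii).} By (i), $\sqrt{2\Theta_i}$ is bounded, continuous, and Lipschitz in $x$ uniformly in $t$. Let
$\rho_i(t)$ be the law of the solution of $\mathrm dY=Y\dd t+\sqrt{2\Theta_i(t,Y)}\dd W^1_i$, $Y(0)=\xi^1_i$. By
It\^o's formula, $\pa_t\rho_i=-\diver(x\rho_i)+\Delta(\Theta_i\rho_i)$, and $u_i$ solves the same linear
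equation with the same datum. By \eqref{eq:basic}, Proposition~\ref{prop:energy}(i) applies to $\rho-u$ with
the admissible family $\operatorname{diag}(\Theta_i)$. Hence $u=\rho$.
\end{proof}

\section{The limit equation}\label{sec:limit}

We first study the covariance operator of the noise as a function of its intensity. We then solve
\eqref{eq:OU} and show that all three notions of Definition~\ref{def:sol} lead to the same process.

Let $\nu=(\nu_1,\dots,\nu_n)$ be finite nonnegative measures. Define a nonnegative self-adjoint operator
$Q(\nu)$ on $\U$ by
\[
 (Q(\nu)y,y)_{-m}=2\sum_i\br{\nu_i,|\na\varphi_i|^2},\qquad\varphi:=\br\na^{-2m}y\in H^m .
\]
Narrow convergence of measures means convergence against bounded continuous functions.

\begin{lemma}[The square root of the covariance]\label{lem:Q}
We have $\tr Q(\nu)=2\|\na\delta_0\|^2_{-m}\sum_i\nu_i(\R^d)$. If $\nu^N\to\nu$ narrowly, then
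$Q(\nu^N)^{1/2}\to Q(\nu)^{1/2}$ in $\HS(\U;\U)$.
\end{lemma}

\begin{proof}
When $y$ runs through an orthonormal basis of $\U$, $\varphi$ runs through one of $H^m$. By Parseval's
identity the numbers $|\na\varphi_i(x)|^2$ then sum to $\|\na\delta_x\|^2_{-m}=\|\na\delta_0\|^2_{-m}$. This gives
the trace.

Under narrow convergence the Fourier transforms converge pointwise and boundedly. Since
$m-1>\frac d2$, it follows that $\|\nu^N-\nu\|_{1-m}\to0$. The algebra property gives
$\||\na\varphi_i|^2\|_{m-1}\le C\|y\|^2_{-m}$, so $Q(\nu^N)\to Q(\nu)$ in operator norm. The square roots converge
in operator norm as well, by uniform approximation of $\sqrt{\,\cdot\,}$ by polynomials. Their squared
Hilbert--Schmidt norms are the traces, which converge. So the square roots converge weakly in the Hilbert
space $\HS$ and their norms converge. Hence they converge strongly.
\end{proof}

Put $Q_t:=Q\big((\Theta_iu_i)_i(t)\big)$. By Lemma~\ref{lem:coeff}(iii) and $\Theta_i\le\sigma_i+n\eps$, it is well
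defined and $\tr Q_t\le C$. The brackets \eqref{eq:bracket} say that $M$ has quadratic variation
$\int_0^tQ_r\dd r$. The operator
\[
 \Upsilon(t):L^2(\R^d;\R^{nd})\to\U,\qquad (\Upsilon(t)e)_i:=\diver\big(\sqrt{2u_i\Theta_i}\,e_i\big),
\]
has adjoint $\Upsilon^*y=-(\sqrt{2u_i\Theta_i}\,\na\varphi_i)_i$. Therefore $\Upsilon\Upsilon^*=Q_t$, and $\Upsilon$ is
Hilbert--Schmidt.

\begin{proposition}[Weak and mild solutions]\label{prop:limit}
Let $V^0\in L^2(\Omega,\mathcal F_0;\U)$ and $M=\int_0^\cdot\Psi\dd W$, where $\Psi$ is deterministic and
$\Psi\Psi^*=Q_t$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Equation \eqref{eq:OU} has a solution $V\in L^2\big(\Omega;C([0,T];\U)\cap L^2(0,T;H^{1-m})\big)$. It is
the unique weak solution.
\item Problem \eqref{eq:back} has a unique solution, the operators $S(t,r)$ form a uniformly bounded
evolution family on $\U$, and $V$ is the unique mild solution.
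\item $M$ is centred Gaussian, has independent increments, and is independent of $\mathcal F_0$. The law of
$(V,M)$ on $C([0,T];\U)^2$ is determined by the law of $V^0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Existence and uniqueness come from Proposition~\ref{prop:energy}. The mild formula is It\^o's formula for
the pairing of $V$ with the backward solution, and it determines the law.

\emph{(i).} Proposition~\ref{prop:energy}(ii) with $\bA=\bA^0$ and $F=0$ gives $V$. The identity
\eqref{eq:weak} extends from Schwartz functions to $\Test$, since $\mathcal G(r):\Test\to H^{m+1}$ is uniformly
bounded. For any weak solution, weak continuity and separability make \eqref{eq:weak} hold for all $t$ and
$\varphi$ outside one null set. Proposition~\ref{prop:energy}(i) then applies pathwise to the difference of
two weak solutions.

\emph{(ii).} Let $L$ be the operator of Lemma~\ref{lem:dil} for $\bA^0$ and $q=m$. Define
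$L^\dagger:H^{1-m}\to H^{-1-m}$ by $(L^\dagger\psi,v)_{-m}=(Lv,\psi)_{-m}$. Substitute
$\psi(r):=\br\na^{2m}[\Phi(r,e^r\cdot)]$, so that
\begin{equation}\label{eq:pair}
 (D_rv,\psi(r))_{-m}=\br{v,\Phi(r)}\qquad(v\in\U).
\end{equation}
By the chain rule, \eqref{eq:back} becomes $\pa_r\psi+L^\dagger\psi=0$, to be solved in
$C([0,t];\U)\cap L^2(0,t;H^{1-m})$. The operator $L^\dagger$ has the same norm and the same quadratic form as
$L$. So \ref{C:var}, applied in reversed time and without noise, gives a unique solution, and Gr\"onwall's
lemma gives $\|\Phi(r)\|_m\le C\|\varphi\|_m$. The evolution law follows from uniqueness.

Apply the It\^o formula of \ref{C:var} to $D_rV\pm\psi$ and subtract. The two drift terms in
$\mathrm d(D_rV,\psi)_{-m}$ cancel, and \eqref{eq:pair} leaves
\begin{equation}\label{eq:mild}
 \br{V(t),\varphi}=\br{V^0,\Phi(0)}+\int_0^t\br{\mathrm dM(r),\Phi(r)}.
\end{equation}
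Letting $\varphi$ run through a countable dense subset of $H^m$, we obtain
$V(t)=S(t,0)V^0+\int_0^tS(t,r)\dd M(r)$ almost surely. The same formula without noise shows that
$S(\cdot,0)v^0$ is continuous in $\U$ for each $v^0\in\U$. Hence $V$ is a mild solution. Two mild solutions are
continuous versions of each other, so they are indistinguishable.

\emph{(iii).} For deterministic $\Phi\in L^2(0,T;H^m)$, the variables $\int_0^T\br{\mathrm dM,\Phi}$ are Wiener
integrals. They are jointly centred Gaussian and independent of $\mathcal F_0$, with variances
$\sum_i\int_0^T\br{u_i,2\Theta_i|\na\Phi_i|^2}\dd r$. This gives the claims on $M$. With \eqref{eq:mild}, it also
determines the finite-dimensional distributions of $(V,M)$ from the law of $V^0$.
\end{proof}

\begin{proposition}[The martingale problem]\label{prop:mgp}
All solutions of the martingale problem with a given square-integrable initial law on $\U$ have the same law.
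\end{proposition}

\begin{proof}
We assemble the scalar martingales of a solution $V$ into a $\U$-valued one. Let $(e_l)$ be an orthonormal
basis of $H^m$ consisting of Schwartz functions. Doob's inequality gives
\[
 \sum_l\E\sup_{t\le T}|M(t,e_l)|^2\le4\int_0^T\tr Q_t\dd t<\infty .
\]
So $\overline M:=\sum_lM(\cdot,e_l)\,\br\na^{2m}e_l$ converges in $L^2(\Omega;C([0,T];\U))$ to a martingale. The
map $\varphi\mapsto M(t,\varphi)$ is linear on $\Test$, and $\E|M(t,\varphi)|^2\le C\|\varphi\|^2_m$. Hence
$\br{\overline M(t),\varphi}=M(t,\varphi)$ for $\varphi\in\Test$, and $\overline M$ has quadratic variation
$\int_0^tQ_r\dd r$. By \ref{C:rep}, $\overline M=\int_0^\cdot\Upsilon\dd W$ on an extension.

The paths of $V$ are continuous in $\Hm$ and bounded in $H^{-m-1}$, hence weakly continuous in $H^{-m-1}$. By
Proposition~\ref{prop:energy}(i), $V$ equals the solution of Proposition~\ref{prop:limit} with data
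$(V(0),\overline M)$. Part (iii) of that proposition fixes its law.
\end{proof}

\section{The fluctuation field up to an exit time}\label{sec:field}

We now write the equation for $V^N$ in the form \eqref{eq:lin}. Before an exit time, its forcing is small
(Lemma~\ref{lem:rem}) and its noise covariance is close to $Q_t$ (Lemma~\ref{lem:cov}). Both facts hold for
deterministic reasons.

Define
\begin{equation}\label{eq:MN}
 \nu^N_i:=\frac1N\sum_k\theta_{k,i}\,\delta_{X_{k,i}},\qquad
 M^N_i(t):=-\frac1{\sqrt N}\sum_k\int_0^t\sqrt{2\theta_{k,i}}\;\na\delta_{X_{k,i}}\cdot\mathrm dW^k_i .
\end{equation}
The map $x\mapsto\delta_x$ is bounded and continuous into $H^{1-m}$, and $f_\eta$ is bounded. So, for fixed $N$,
$V^N$ and $\nu^N$ are bounded continuous adapted processes in $H^{1-m}$, and $M^N$ is a continuous
square-integrable martingale in $\U$. Since the $W^k_i$ are independent, the quadratic variation of $M^N$ is
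$\int_0^tQ^N_r\dd r$, where $Q^N_t:=Q(\nu^N(t))$. It\^o's formula for $\varphi(X_{k,i})$ gives
\[
 \mathrm d\mu^N=\big(-\diver(x\mu^N)+\Delta\nu^N\big)\dd t+N^{-1/2}\dd M^N .
\]
We subtract \eqref{eq:pde} and multiply by $\sqrt N$:
\begin{equation}\label{eq:VN}
\begin{gathered}
 \mathrm dV^N=\big(-\diver(xV^N)+\Delta(\bA^\eta V^N+R^N)\big)\dd t+\mathrm dM^N,\\
 R^N_i:=\sqrt N\big(\nu^N_i-\Theta^\eta_iu_{\eta,i}\big)-(\bA^\eta V^N)_i .
\end{gathered}
\end{equation}
For fixed $N$, the process $R^N$ is also bounded, continuous and adapted in $H^{1-m}$. The level and the exit
time are
\[
 K_N:=(N\eta^{8m})^{1/8}\to\infty,\qquad \tau_N:=T\wedge\inf\{t:\|V^N(t)\|_{-m}\ge K_N\}.
\]

\begin{lemma}[The remainder]\label{lem:rem}
For all large $N$ and all $t<\tau_N$,
\[
 \|R^N(t)\|_{1-m}\le CK_N^{-1}\big(1+\|V^N(t)\|_{1-m}\big),\qquad
 \max_{k,i}\big|\theta_{k,i}-\Theta^\eta_i(t,X_{k,i})\big|\le CN^{-1/4}.
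\]
\end{lemma}

\begin{proof}
The mollifier turns the bound in $H^{-m}$ into a uniform bound, after which Taylor's formula applies. If
$A_0=0$, there is no interaction and both left sides vanish. So let $A_0>0$, and take $N$ so large that
$K_N\ge1$. Put
\[
 h_{ij}:=N^{-1/2}B^\eta_{ij}*V^N_j,\qquad \lambda:=N^{-1/2}\eta^{-2m}K_N=N^{-1/4}K_N^{-1}.
\]
As $\eta\le1$ and $\widehat B_{ij}$ is a Schwartz function,
$(1+|\xi|^2)^m|\widehat B_{ij}(\eta\xi)|\le C\eta^{-2m}$. Hence, for $t<\tau_N$,
\[
 \|h_{ij}\|_{L^\infty}\le C\|h_{ij}\|_m\le C\lambda,\qquad
 N^{-1}|B^\eta_{ii}(0)|\le CN^{-1}\eta^{-d}\le C\lambda^2 .
\]
The argument of $f_\eta$ in \eqref{eq:sde} is $(w^\eta_{ij}+h_{ij})(X_{k,i})-\delta_{ij}N^{-1}B^\eta_{ii}(0)$. For
large $N$ it lies in $I$, because $|w^\eta_{ij}|\le\mathsf b_0$ and $\lambda\to0$. On $I$ we have $f_\eta=f$ and
$|f'|,|f''|\le\eps$. Therefore
\[
 \theta_{k,i}=\Big(\Theta^\eta_i+\sum_jf'(w^\eta_{ij})h_{ij}\Big)(X_{k,i})+\varrho_{k,i},\qquad
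 |\varrho_{k,i}|\le C\lambda^2,
\]
which gives the second bound. Insert this expansion in $\nu^N_i$ and use $\mu^N_i=u_{\eta,i}+N^{-1/2}V^N_i$.
The terms linear in $V^N$ make up $(\bA^\eta V^N)_i$, and what remains is
\[
 R^N_i=\sum_jf'(w^\eta_{ij})\,h_{ij}\,V^N_i+\frac1{\sqrt N}\sum_k\varrho_{k,i}\,\delta_{X_{k,i}}.
\]
By \eqref{eq:basic} and Lemma~\ref{lem:coeff}(i), the first sum has $H^{1-m}$ norm at most
$C\lambda\|V^N\|_{1-m}$. The second is a measure of total variation at most $C\sqrt N\lambda^2=CK_N^{-2}$.
\end{proof}

\begin{lemma}[The covariance]\label{lem:cov}
$\displaystyle\E\int_0^{\tau_N}\big\|(Q^N_t)^{1/2}-Q_t^{1/2}\big\|^2_{\HS}\dd t\to0$.
\end{lemma}

\begin{proof}
For large $N$ the integrand is bounded by a constant before $\tau_N$, by the trace formula and
Lemma~\ref{lem:rem}. So it suffices to show, for fixed $t$, that it tends to $0$ uniformly on $\{t<\tau_N\}$.
Along any subsequence, pick sample points $\omega_N\in\{t<\tau_N\}$. At these points, by \eqref{eq:CDHJ},
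\[
 \|\mu^N(t)-u(t)\|_{-m}\le N^{-1/2}K_N+C\eta\le N^{-3/8}+C\eta\to0 .
\]
Both $\mu^N_i(t)$ and $u_i(t)$ are probability measures, so the convergence is narrow. By
Lemmas~\ref{lem:rem} and \ref{lem:coeff}(ii), $\max_k|\theta_{k,i}-\Theta_i(t,X_{k,i})|\to0$. Since $\Theta_i(t)$
is bounded and continuous, $\nu^N_i(t)\to\Theta_i(t)u_i(t)$ narrowly. Now apply Lemma~\ref{lem:Q}.
\end{proof}

\section{The coupling, and the proof of the main theorem}\label{sec:proof}

We define the limit, couple it with the particles, and read off the theorem. The initial field is the
normalised sum
\[
 V^N(0)=\frac1{\sqrt N}\sum_{k=1}^N\big(\delta_{\xi^k_i}-u_{0,i}\big)_{i\le n}
\]
of bounded i.i.d.\ centred vectors in $\U$. By \ref{C:clt}, its law converges in the quadratic Wasserstein
distance to that of the Gaussian field $V^0$ described in Theorem~\ref{thm:main}. Take a cylindrical Wiener
process $W$ on $L^2(\R^d;\R^{nd})$ independent of $V^0$. Put $M:=\int_0^\cdot\Upsilon\dd W$, and let $V$ be the
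solution given by Proposition~\ref{prop:limit}.

\begin{proposition}[The coupling]\label{prop:coupling}
For each $N$, an extension of the probability space of the particles carries a pair
$(\overline V^N,\overline M^N)$ with the law of $(V,M)$, such that
\[
 \sup_{t\le T}\Big(\|V^N(t)-\overline V^N(t)\|_{-m}+\|M^N(t)-\overline M^N(t)\|_{-m}\Big)\to0
 \qquad\text{in probability.}
\]
\end{proposition}

\begin{proof}
Step~1 constructs the pair, Step~2 applies the energy estimate up to $\tau_N$, and Step~3 removes the exit time.

\emph{Step 1 (construction).} Enlarge $\mathcal F_0$ by an independent uniform variable. With it we realise an
optimal coupling \cite[Thm.~6.10]{Kal02}: there is an $\mathcal F_0$-measurable copy $\overline V^{N,0}$ of $V^0$ with
\[
 E_1:=\E\|V^N(0)-\overline V^{N,0}\|^2_{-m}\to0 .
\]
By Lemma~\ref{lem:Q}, $(Q^N_t)^{1/2}$ is continuous and adapted in $\HS(\U;\U)$. So \ref{C:rep} gives, on a
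further extension, a cylindrical Wiener process $\overline W$ on $\U$ such that the first of the formulas
\[
 M^N=\int_0^\cdot(Q^N_t)^{1/2}\dd\overline W,\qquad \overline M^N:=\int_0^\cdot Q_t^{1/2}\dd\overline W
\]
holds. Let $\overline V^N$ solve \eqref{eq:OU} with data $(\overline V^{N,0},\overline M^N)$. By
Proposition~\ref{prop:limit}(iii), $(\overline V^N,\overline M^N)$ has the law of $(V,M)$.

\emph{Step 2 (the energy estimate).} By \eqref{eq:VN}, the difference $Z:=V^N-\overline V^N$ solves
\eqref{eq:lin} with
\[
 \bA=\bA^\eta,\qquad F=R^N+(\bA^\eta-\bA^0)\overline V^N,\qquad\Psi=(Q^N_t)^{1/2}-Q_t^{1/2}.
\]
For fixed $N$ these data are square integrable, so Proposition~\ref{prop:energy}(ii) applies, with a constant
independent of $N$ by Lemma~\ref{lem:coeff}(i). Let $\mathcal E_N<\infty$ be the left side of \eqref{eq:energy}
for $v=Z$ and $\tau=\tau_N$. Lemma~\ref{lem:rem} and $V^N=Z+\overline V^N$ give
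\[
 \mathcal E_N\le C\,(E_1+E_2+E_3)+CK_N^{-2}\Big(1+\E\int_0^T\|V\|^2_{1-m}\dd t+\mathcal E_N\Big),
\]
where
\[
 E_2:=\E\int_0^{\tau_N}\|\Psi\|^2_{\HS}\dd t,\qquad E_3:=\E\int_0^T\|(\bA^\eta-\bA^0)V\|^2_{1-m}\dd t .
\]
We have replaced $\overline V^N$ by $V$ here, which has the same law. Lemma~\ref{lem:cov} says that $E_2\to0$.
Lemma~\ref{lem:coeff}(ii) and dominated convergence give $E_3\to0$. For large $N$ the term
$CK_N^{-2}\mathcal E_N$ is absorbed by the left side, and so $\mathcal E_N\to0$. Moreover, by Doob's inequality,
\[
 \E\sup_{t\le\tau_N}\|M^N(t)-\overline M^N(t)\|^2_{-m}\le4E_2\to0 .
\]

\emph{Step 3 (no exit).} On $\{\tau_N<T\}$ we have $\|V^N(\tau_N)\|_{-m}\ge K_N$. By Chebyshev's inequality,
\[
 \Prob(\tau_N<T)\le2K_N^{-2}\Big(\mathcal E_N+\E\sup_{t\le T}\|V(t)\|^2_{-m}\Big)\to0 .
\]
On the complement, the suprema in Step~2 run over all of $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
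Proposition~\ref{prop:coupling} gives $(V^N,M^N)\Rightarrow(V,M)$ in the Polish space $C([0,T];\U)^2$, and a
convergent sequence of laws on a Polish space is tight. This space embeds continuously in $\mathcal Z_T$ and
in $C([0,T];\Hm)^2$. This proves (i) and the convergence in (ii). The rest of (ii) follows from the definition
of $(V,M)$ and Proposition~\ref{prop:limit}.

By \eqref{eq:weak}, $V$ solves the martingale problem, and Proposition~\ref{prop:mgp} completes (iii).
Statement (iv) holds by construction for our realisation of $(V,M)$. For any other realisation of the limit
law, $M$ is a martingale with quadratic variation $\int_0^t\Upsilon\Upsilon^*\dd r$ in the usual augmentation of
the filtration generated by $(V,M)$, since this is a property of the law. Then \ref{C:rep} supplies $W$.
\end{proof}

\begin{remark}[What the proof imports]
The only results specific to the model that we cite are the well-posedness of \eqref{eq:pde} and
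\eqref{eq:sde} and the bounds \eqref{eq:CDHJ}, all from \cite{CDHJ21}. The proof in \cite{Hub26} imports
the same ones. Besides these we use \ref{C:sob}--\ref{C:clt} and standard facts of probability and
stochastic calculus.
\end{remark}

\end{document}
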